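\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,bm}

\newcommand{\vn}{{\bf v}_n}
\newcommand{\vs}{{\bf v}_s}
\newcommand{\bs}{{\bf s}}
\newcommand{\br}{{\bf r}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bom}{{\bm\omega}}
\newcommand{\bph}{{\bm\phi}}
\newcommand{\curl}{\nabla\times}

\begin{document}

\title{Saturation of polarization and the classical limit of superfluid turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the polarization of a vortex tangle saturates in a state of
matched vorticities. For straight lines in a rotating eddy we find the whole
process in closed form. For general three dimensional flows we use the vortex
filament model with a smoothed Biot--Savart kernel, coupled to a Navier--Stokes
normal fluid. We prove that both fluids follow the same classical flow if the
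tangle initially contains three dense families of lines which do not reconnect
with other lines, or if it reconnects freely and remains space filling. In the
second case, when the vortex spacing is of the order of the Kolmogorov length
$\eta$, the superfluid inherits a $k^{-5/3}$ normal fluid spectrum with
relative error ${\cal O}((k\eta)^{1/3})$, however long the inertial range.
\end{abstract}

\maketitle

Experiments leave little doubt that mechanically stirred helium~II behaves at
large scales like an ordinary liquid. Its turbulence decays in the classical
way\cite{grid} and has the Kolmogorov spectrum\cite{tabeling}. Even the
distance between its quantized vortex lines varies with the Reynolds number as
${\rm Re}^{-3/4}$, like the classical dissipation length\cite{spacing}.

This behaviour needs an explanation because helium~II has two velocity fields.
The normal fluid (density $\rho_n$, velocity $\vn$) is viscous. The superfluid
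(density $\rho_s$, velocity $\vs$) is inviscid, and its vorticity is confined
to lines of circulation $\Gamma$. The friction between the two fluids acts only
on these lines, and only across them.

Vinen\cite{vinen} proposed that a slight polarization of the lines locks the
two components into one fluid of density $\rho=\rho_n+\rho_s$. Barenghi, Hulton
and Samuels\cite{BHS} computed the initial polarization in simple models,
observed it in a simulation driven by an ABC flow, and estimated that the two
vorticities can match throughout the inertial range. They left open the
nonlinear saturation of the process, and predicted a $k^{-5/3}$ superfluid
spectrum.

Locking has since been obtained from spectral closures\cite{LNS} and from
continuum equations in which the mean friction force is
postulated\cite{RBL}. Closures for partially polarized tangles are also
available\cite{JMS}. Matched vorticities have been seen in simulations of
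discrete lines\cite{MKR}, most recently with a fully coupled normal
fluid\cite{KTY}. The rigorous results known to us concern other questions: the
solvability of the continuum equations\cite{jayanti}, the mean field limit of
frictionless filaments\cite{BCF}, and that of dissipative vortices in two
dimensions\cite{DS}. We know of no proof of locking which starts from the
motion of the lines.

The purpose of this letter is to give such a proof. We first solve the
saturation problem for a single eddy. We then turn to discrete, curved lines in
general flows and prove three results, labelled I, II and III, without any
closure. The first two assume a dense tangle only at the initial time, but
restrict reconnections. The third allows all reconnections, but assumes that
the tangle continues to fill space.

We begin with the rotating eddy of Ref.~\cite{BHS},
$\vn=\frac12\bom_n\times{\bf x}$ with constant $\bom_n$, and fill it with
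uniform families of parallel straight lines. A family has unit tangent
${\bf t}$ and length $n$ per unit volume, so the line density is $L=\sum n$ and
the mean vorticity is $\bom_s=\Gamma\sum n{\bf t}$. The lines interact through
their mean flow, which we take to be the rotation
$\vs=\frac12\bom_s\times{\bf x}$. If $\alpha$ is the friction coefficient and
${\bf m}=\bom_n-\bom_s$, they move with velocity
\begin{equation}
\vs+\alpha{\bf t}\times(\vn-\vs)=\tfrac12\bom_s\times{\bf x}
+\tfrac{\alpha}{2}\bigl[{\bf m}({\bf t}\cdot{\bf x})-{\bf x}({\bf t}\cdot{\bf m})\bigr].
\end{equation}
This is linear in ${\bf x}$, so each family remains straight and uniform. The
derivative of the velocity along ${\bf t}$ and its divergence across ${\bf t}$
give
\begin{equation}
\dot{\bf t}=\tfrac12\bom_s\times{\bf t}
+\tfrac{\alpha}{2}\bigl[{\bf m}-({\bf m}\cdot{\bf t}){\bf t}\bigr],
\qquad \dot n=\alpha({\bf m}\cdot{\bf t})\,n .
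\label{turn}
\end{equation}
In terms of $p_0=\sqrt n$ and ${\bf p}=\sqrt n\,{\bf t}$ these equations read
\begin{equation}
\dot p_0=\tfrac{\alpha}{2}{\bf m}\cdot{\bf p},\qquad
\dot{\bf p}=\tfrac{\alpha}{2}p_0{\bf m}+\tfrac12\bom_s\times{\bf p}.
\label{boost}
\end{equation}
Mutual friction is therefore a Lorentz boost, the same for every
family\cite{lorentz}. Since $L$, $\bom_s$ and $\Pi=\sum n{\bf tt}$ are the
quadratic moments of $(p_0,{\bf p})$, their equations close exactly. In
particular $\dot\bom_s=\frac12\alpha\Gamma(L+\Pi){\bf m}$, whence
$d|{\bf m}|^2/dt\le-\alpha\Gamma L|{\bf m}|^2$. Suppose that $\bom_s=0$ and
$L=L_0>0$ at $t=0$. Then $\Gamma L\ge\omega_s\ge\omega_n-|{\bf m}|$, and the
last quantity is positive and nondecreasing for $t>0$. Thus ${\bf m}\to0$
exponentially, however few lines there are at the start.

If the initial orientations are isotropic, the boost is along $\bom_n$, with
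rapidity $\chi$ given by $\dot\chi=\alpha(\omega_n-\omega_s)/2$. Averaging over
the initial directions we find
\begin{equation}
\omega_s=\omega_0\sinh2\chi,\qquad
\Gamma L=\omega_0\bigl(\tfrac12+\cosh2\chi\bigr),\qquad
\omega_0=\tfrac23\Gamma L_0 .
\end{equation}
The variable $u=\tanh\chi$ obeys
$2\dot u=\alpha[\omega_n(1-u^2)-2\omega_0u]$. With
$\Omega=(\omega_0^2+\omega_n^2)^{1/2}$, the solution and the saturated value of
the polarization $\langle\cos\theta\rangle=\omega_s/\Gamma L$ are
\begin{equation}
\tanh\chi=\frac{\omega_n}{\omega_0+\Omega\coth(\alpha\Omega t/2)},\qquad
\langle\cos\theta\rangle_\infty=\frac{2\omega_n}{\omega_0+2\Omega}.
\label{saturation}
\end{equation}
At early times $\langle\cos\theta\rangle\approx\frac23\alpha\omega_nt$. This is
twice the estimate of Ref.~\cite{BHS}, which counts the turning of the lines
but not the change of $n$ in Eq.~(\ref{turn}).

A general flow also bends and stretches the lines, and a slip along them
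amplifies vortex waves. To include these effects we describe finitely many
closed curves $\bs(\xi,t)$, of total length $\Lambda$, by Schwarz's
equation\cite{schwarz}. A prime denotes the derivative with respect to the
arclength $\xi$. The curves lie in a periodic cube and may wind around it. The
side of the cube and a typical large scale velocity are our units. We write
$\|\cdot\|$ for the root mean square over the cube, and $\|\cdot\|_i$ for the
sum of the maxima of a field and of its derivatives up to order $i$.

We split the induced velocity at a length $a\le1$. Scales below $a$ give the
local term $\beta\,\bs'\times\bs''$, where $\beta=(\Gamma/4\pi)\ln(a/a_0)$ and
$a_0$ is the core radius. We use only $\beta\ge\Gamma/4\pi$. Larger scales are
selected by the smoothing operator $J=(1+a^4\nabla^4)^{-1}$. The
Cauchy--Schwarz inequality, applied to Fourier series, gives
\begin{equation}
\|J\bz\|_i\le Ca^{-3/2-i}\|\bz\|,\qquad i=0,1,2.
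\label{smooth}
\end{equation}
The vorticity of the lines is $\bom=\Gamma\oint\bs'\delta_\bs\,d\xi$, where
$\delta_\bs$ is a delta function at $\bs$. The superfluid velocity is
solenoidal, with $\curl\vs=J\bom$. As in Ref.~\cite{BHS} we omit the transverse
friction coefficient, so that
\begin{equation}
\dot\bs={\bf v}_l+\alpha\,\bs'\times\br,\qquad
{\bf v}_l=J\vs+\beta\,\bs'\times\bs'',\qquad
\br=(J\vn-{\bf v}_l)_\perp ,
\label{schwarz}
\end{equation}
where $\perp$ means perpendicular to $\bs'$. Note that
$\dot\bs\times\bs'=J\vs\times\bs'+\beta\bs''+\alpha\br$. Let $P$ project on
solenoidal fields and let $x_{n,s}=\rho_{n,s}/\rho$. The two velocities obey
\begin{align}
\partial_t\vs&=PJ\Bigl[J\vs\times\bom+\beta\Gamma\oint\bs''\delta_\bs\,d\xi
+{\bf F}\Bigr],\qquad {\bf F}=\alpha\Gamma\oint\br\,\delta_\bs\,d\xi,
\label{super}\\
x_n(\partial_t\vn+P\,\vn\cdot\nabla\vn)&=\nu\nabla^2\vn+{\bf f}-x_sPJ{\bf F},
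\qquad\nabla\cdot\vn=0 .
\label{normal}
\end{align}
The curl of Eq.~(\ref{super}) restates the motion of the lines, and its mean
gives the change of the uniform superflow by phase slip. In
Eq.~(\ref{normal}), $\nu$ is the viscosity divided by the total density, and
the smooth solenoidal force ${\bf f}$ stirs the normal fluid alone. Coupled
simulations spread the friction force in a similar way\cite{foucault,KTY}. One
may also drop Eq.~(\ref{normal}) and prescribe a smooth $\vn$, as in
Ref.~\cite{BHS}.

We consider motions which are regular except at finitely many instants in any
bounded interval, when lines reconnect at points of contact or small loops
vanish. At those instants $\vn$, $\vs$ and $\bom$ are continuous (the last as a
distribution) and $\Lambda$ does not increase. Our estimates apply to every
such motion for as long as it exists.

Two identities underlie all that follows. Let ${\bf w}=\vn-\vs$ be the slip and
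let $\bW=J{\bf w}$. The first identity comes directly from
Eq.~(\ref{schwarz}):
\begin{equation}
\bs'\times\bW=\bs'\times\br-\beta\bs'' .
\label{key}
\end{equation}
The curvature enters it as a total derivative, so we shall never need to bound
the curvature.

The second is a balance of relative energy\cite{relative}. Let
$D=\alpha\Gamma\oint|\br|^2d\xi$ be the frictional dissipation. Using
$\dot\Lambda=-\oint\bs''\cdot\dot\bs\,d\xi$ and Eq.~(\ref{super}), we have
\[
\frac{d}{dt}\Bigl(\tfrac12\|\vs\|^2+\beta\Gamma\Lambda\Bigr)
=\Gamma\oint{\bf v}_l\cdot(\dot\bs\times\bs')\,d\xi=-D+\int{\bf F}\cdot J\vn .
\]
In the coupled problem the total energy
$E=\frac12x_n\|\vn\|^2+x_s(\frac12\|\vs\|^2+\beta\Gamma\Lambda)$ therefore
satisfies
\begin{equation}
\dot E+\nu\|\nabla\vn\|^2+x_sD=\int{\bf f}\cdot\vn .
\label{energy}
\end{equation}
Now take any smooth solenoidal field $\bV$ and put $\bz=\vs-\bV$ and
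$H_s=\frac12\|\bz\|^2+\beta\Gamma\Lambda$. We multiply Eq.~(\ref{super}) by
$\bV$, integrate the term in $\bs''$ by parts and substitute
$\bom=\curl J^{-1}(\bz+\bV)$. The result is
\begin{align}
\dot H_s+D={}&\int{\bf F}\cdot J(\vn-\bV)
-\int\bz\cdot\bigl\{\partial_t\bV+J[(\curl J^{-1}\bV)\times J\bV]\bigr\}
\nonumber\\
&-\int J\bV\cdot[J\bz\times(\curl J^{-1}\bz)]
+\beta\Gamma\oint\bs'\cdot(\bs'\cdot\nabla)J\bV\,d\xi .
\label{relative}
\end{align}
The second line is at most $CH_s$ in modulus, where $C$ depends on $\bV$ but
not on $a$. This is clear for the line integral, and is proved for the other
term in note~\cite{commutator}.

We shall compare helium~II with a single classical fluid of density $\rho$. Let
$\bU$ be a smooth solenoidal solution, for $0\le t\le T$, of
\begin{equation}
\partial_t\bU+P\,\bU\cdot\nabla\bU={\bf A},\qquad {\bf A}=\nu\nabla^2\bU+{\bf f},
\label{classical}
\end{equation}
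and measure the distance from it by
\begin{equation}
H=\tfrac12x_n\|\vn-\bU\|^2+\tfrac12x_s\|\vs-\bU\|^2+x_s\beta\Gamma\Lambda .
\end{equation}
The difference ${\bf y}=\vn-\bU$ obeys
$x_n[\partial_t{\bf y}+P(\vn\cdot\nabla{\bf y}+{\bf y}\cdot\nabla\bU)]
=\nu\nabla^2{\bf y}+x_s({\bf A}-PJ{\bf F})$.
We multiply this by ${\bf y}$ and add $x_s$ times Eq.~(\ref{relative}) with
$\bV=\bU$. The terms in ${\bf F}$ cancel, and the expression in braces is
${\bf A}$ plus a gradient plus ${\cal O}(a^4)$. Hence
\begin{equation}
\dot H+\nu\|\nabla{\bf y}\|^2+x_sD\le C(H+a^8)+x_s\int{\bf A}\cdot{\bf w}.
\label{H}
\end{equation}
The difficulty is the last term. It contains the slip throughout the volume,
whereas $D$ measures only $\br$ on the lines.

Our first way to connect the two uses the initial state. We divide the lines
into four classes, and allow reconnections only within a class, so that the
vorticity of each class is continuous in time. The fourth class is arbitrary.
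For $j=1,2,3$ we require that at $t=0$, for some $\delta\le1/2$ and every field
$\bph$,
\begin{equation}
\Bigl|\delta^2\oint_j\bph\cdot d\bs-\int{\bf e}_j\cdot\bph\Bigr|\le\delta\|\bph\|_1 .
\label{initial}
\end{equation}
A square array of spacing $\delta$ parallel to the axis ${\bf e}_j$ satisfies
this condition. Placing the three opposite arrays in the fourth class gives an
unpolarized tangle. We define
\begin{equation}
\lambda=\Gamma/\delta^2,\qquad N=\alpha\beta\lambda^2 .
\end{equation}
In dimensional terms $N=\alpha\beta\Gamma^2/\epsilon\delta^4$, where $\epsilon$
is the cube of the unit of velocity divided by the unit of length. The
condition $N\ge1$ thus asks for a spacing no larger than about
${\rm Re}^{-3/4}$, where ${\rm Re}=1/\Gamma$. This is the scaling suggested in
Ref.~\cite{BHS} and found in experiments\cite{spacing}. Under these
assumptions, and for $N\ge1$, we have two results.

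\smallskip
{\it I. Let the normal flow be prescribed or coupled, with any initial slip.
For every $k_*$ and $T$ the Fourier coefficients of the two velocities satisfy
\begin{equation}
\int_0^T\sum_{|{\bf k}|\le k_*}|\hat{\bf v}_n({\bf k})-\hat{\bf v}_s({\bf k})|^2\,dt\le\frac CN .
\label{I}
\end{equation}
The constant depends on $k_*$, $T$, $a$, $\alpha$, $x_s$, a bound on the initial
energy, and the prescribed flow or force. It does not depend on $\Gamma$,
$\beta$, $\delta$ or $\nu$.}

\smallskip
{\it II. In the coupled problem there are positive constants $c$ and $C$,
depending only on $\bU$, ${\bf A}$, $T$, $\alpha$ and $x_s$, such that $a\le c$
and $H(0)\le ca^7$ imply
\begin{equation}
H(t)\le C\,[H(0)+a^8],\qquad0\le t\le T .
\label{II}
\end{equation}}

The idea is that the lines cannot drift far through the normal fluid without
dissipating energy. Each class therefore stays close to a vector field frozen
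into the normal flow. Incompressibility keeps these three fields linearly
independent, so no direction of slip escapes the friction.

To make this precise, put $Q=\delta^2\oint|\br|\,d\xi$. By the Cauchy--Schwarz
inequality
\begin{equation}
Q^2\le\beta\Gamma\Lambda\,D/N .
\label{Q}
\end{equation}
Let ${\bf X}_{\tau,t}$ be the volume preserving flow of $J\vn$ from time $\tau$
to time $t$. Define the frozen fields by
${\bf B}_j({\bf X}_{0,t}({\bf x}),t)=\partial_j{\bf X}_{0,t}({\bf x})$, so that
${\bf B}_1\cdot({\bf B}_2\times{\bf B}_3)=1$. By Gronwall's inequality, the
first two derivatives of the flow and of its inverse are bounded by a constant
$C_K$ which depends only on $K=\int_0^t\|J\vn\|_2\,d\tau$.

Given $\bph$, let
$\bph_\tau=(\partial{\bf X}_{\tau,t}/\partial{\bf x})^T\bph({\bf X}_{\tau,t})$.
Then $\|\bph_\tau\|_1\le C_K\|\bph\|_1$, and
$\partial_\tau\bph_\tau+(\curl\bph_\tau)\times J\vn$ is a gradient. It follows
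that
\[
\frac{d}{d\tau}\oint_j\bph_\tau\cdot d\bs
=\oint_j(\curl\bph_\tau)\cdot[(\dot\bs-J\vn)\times\bs']\,d\xi .
\]
Equation~(\ref{schwarz}) gives
$|(\dot\bs-J\vn)\times\bs'|=(1+\alpha^2)^{1/2}|\br|$, and a change of variables
gives $\int{\bf e}_j\cdot\bph_0=\int{\bf B}_j\cdot\bph$. Integrating over
$\tau$ and using Eq.~(\ref{initial}), we obtain at time $t$
\begin{equation}
\Bigl|\delta^2\oint_j\bph\cdot d\bs-\int{\bf B}_j\cdot\bph\Bigr|
\le C_K\Bigl(\delta+\int_0^tQ\,d\tau\Bigr)\|\bph\|_1 .
\label{frozen}
\end{equation}

Next let ${\bf B}^1={\bf B}_2\times{\bf B}_3$, and cyclically, be the dual
basis. For any field ${\bf g}$ put $\bph_j=\frac12{\bf B}^j\times{\bf g}$. Then
$\sum_j\bph_j\times{\bf B}_j=\frac12(3{\bf g}-{\bf g})={\bf g}$, so
\[
\int{\bf g}\cdot\bW=\sum_j\int{\bf B}_j\cdot(\bW\times\bph_j).
\]
We use Eq.~(\ref{frozen}) to replace each term by a line integral. By
Eq.~(\ref{key}) and an integration by parts, that integral is
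\[
\delta^2\oint_j\bph_j\cdot(\bs'\times\bW)\,d\xi
=\delta^2\oint_j\bigl[\bph_j\cdot(\bs'\times\br)
+\beta\,\bs'\cdot(\bs'\cdot\nabla)\bph_j\bigr]d\xi .
\]
We conclude that
\begin{equation}
\Bigl|\int{\bf g}\cdot\bW\Bigr|\le C_K\|{\bf g}\|_1
\Bigl[Q+\frac{\beta\Gamma\Lambda}{\lambda}
+\Bigl(\delta+\int_0^tQ\,d\tau\Bigr)\|\bW\|_1\Bigr].
\label{slip}
\end{equation}
Finally, Eq.~(\ref{initial}) with $\bph={\bf e}_j$ gives
$\lambda\le\Gamma\Lambda(0)$. The initial energy therefore bounds
$\beta\lambda$, and with it
\begin{equation}
\frac1\lambda=\frac{\alpha\,\beta\lambda}{N},\qquad
\delta^2\le\frac{4\pi\beta}{\lambda}=\frac{4\pi\alpha^2(\beta\lambda)^3}{N^2}.
\label{small}
\end{equation}

To prove I we use Eq.~(\ref{energy}) in the coupled case, and
Eq.~(\ref{relative}) with $\bV=\vn$ in the prescribed case. Either way,
Gronwall's inequality bounds $\|\vn\|$, $\|\vs\|$, $\beta\Gamma\Lambda$ and
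$\int_0^TD\,dt$. Then Eq.~(\ref{smooth}) bounds $K$ and $\|\bW\|_1$,
Eq.~(\ref{Q}) gives $\int_0^TQ^2dt\le C/N$, and Eq.~(\ref{small}) gives
$\delta+1/\lambda\le C/N$. Hence the time integral of the square of the bracket
in Eq.~(\ref{slip}) is at most $C/N$. Taking for $J{\bf g}$ each of the
finitely many Fourier modes with $|{\bf k}|\le k_*$ proves Eq.~(\ref{I}).

The same estimate evidently holds for the two vorticities. It applies in
particular to the ABC flow, and the power of $N$ cannot be
improved\cite{sharp}.

To prove II, consider the longest interval $[0,t_1]\subset[0,T]$ on which
$H\le a^7$. There Eq.~(\ref{smooth}) gives
\[
\|J\vn\|_2\le\|J\bU\|_2+Ca^{-7/2}H^{1/2}\le C,\qquad
\|\bW\|_1\le Ca^{-5/2}H^{1/2}\le C,
\]
with constants independent of $a$. Let
$G(t)=\sup_{\tau\le t}H(\tau)+\int_0^tD\,d\tau$. Since
$x_s\beta\lambda\le H(0)\le1$, Eqs.~(\ref{Q}) and (\ref{small}) give
\[
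Q\le C(HD)^{1/2},\qquad\int_0^tQ\,d\tau\le CG,\qquad
\delta\le CH(0),\qquad\beta\Gamma\Lambda/\lambda\le CH .
\]
We now take ${\bf g}=J^{-1}{\bf A}$ in Eq.~(\ref{slip}). Its norm
$\|{\bf g}\|_1$ is bounded uniformly in $a$, so
\[
\Bigl|\int{\bf A}\cdot{\bf w}\Bigr|\le C(HD)^{1/2}+CG\le\tfrac12D+CG .
\]
Integration of Eq.~(\ref{H}) yields
$G(t)\le CH(0)+C\int_0^t(G+a^8)\,d\tau$, and Gronwall's inequality gives
Eq.~(\ref{II}) on $[0,t_1]$. Its right hand side is at most $2Cca^7$, which is
less than $a^7/2$ if $c$ is small. Since $H$ has no upward jumps, $t_1=T$ and
the proof is complete.

For example, start from rest with the six arrays described above, for which
$H(0)\le C\beta\lambda$ (see note~\cite{array}). Choose $N$ of order one and
$a^8$ of order $\beta\lambda$. For small $\beta$, Eq.~(\ref{II}) becomes
\begin{equation}
\|\vn-\bU\|+\|\vs-\bU\|\le C\beta^{1/4}.
\end{equation}
Although only the normal fluid is stirred and the tangle is initially
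unpolarized, both fluids follow the classical flow of density $\rho$. The error
scales like the Kolmogorov velocity of a fluid of viscosity $\beta$.

The constants in I and II grow with $T$ and with the complexity of the flow, so
these results do not describe steady, fully developed turbulence. For that
purpose we discard the classes, allow all reconnections, and place the
hypothesis on the current state of the tangle. Divide the cube into cubic cells
of side $\delta$, and fix a number $M\ge1$. We call the tangle {\it space
filling} if two conditions hold. First, the root mean square over the cells of
the line length per cell is at most $M\delta$. Second, every cell contains two
arcs of length at most $M\delta$ whose chords satisfy
$|{\bf c}_1\times{\bf c}_2|\ge\delta^2/M$. Nothing is assumed about curvature,
mean polarization or correlation with the normal flow. We take
$\delta/M\le a\le\delta$, so the interaction of neighbouring lines can be
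resolved.

\smallskip
{\it III. Whenever the tangle is space filling,
\begin{equation}
\|\vn-\vs\|^2\le C_M\Bigl[\frac{\delta^2D}{\alpha\Gamma}
+\delta^2\|\nabla\vn\|^2+\frac{\beta^2}{\delta^2}\Bigr],
\label{III}
\end{equation}
where $C_M$ depends only on $M$.}
\smallskip

The proof resembles the recovery of a flow from its values at
nodes\cite{nodes}, with Eq.~(\ref{key}) supplying the values. Write
${\rm osc}$ for the largest difference between two values of a field in a cell.
The Sobolev and Poincar\'e inequalities in each cell give, on summing over
cells,
\begin{equation}
\delta^3\sum\max|\bph|^2\le C(\|\bph\|^2+\delta^4\|\nabla\nabla\bph\|^2),\qquad
\delta^3\sum({\rm osc}\,\bph)^2\le C(\delta^2\|\nabla\bph\|^2+\delta^4\|\nabla\nabla\bph\|^2).
\label{sobolev}
\end{equation}
We have $\|\nabla\nabla J\bph\|\le a^{-2}\|\bph\|$. The bound on the length per
cell and the first of these inequalities therefore give
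\[
\Bigl|\int J\bom\cdot\bph\Bigr|=\Gamma\Bigl|\oint J\bph\cdot d\bs\Bigr|
\le\Gamma M\delta^{-1/2}\Bigl(\sum\max|J\bph|^2\Bigr)^{1/2}
\le C_M\frac{\Gamma}{\delta^2}\|\bph\| .
\]
Thus $\|\nabla\vs\|=\|J\bom\|\le C_M\Gamma/\delta^2$, and
\begin{equation}
\delta\|\nabla{\bf w}\|\le\delta\|\nabla\vn\|+C_M\beta/\delta .
\label{gradient}
\end{equation}

Let $\bW_0$ be the value of $\bW$ at the centre of a cell. Integrating
Eq.~(\ref{key}) along either of its two arcs we find
\[
|{\bf c}_i\times\bW_0|\le\int_{\rm arc}|\br|\,d\xi+2\beta+M\delta\,{\rm osc}\,\bW .
\]
Any three vectors satisfy
$|{\bf c}_1\times{\bf c}_2||\bW_0|\le|{\bf c}_2||{\bf c}_1\times\bW_0|
+|{\bf c}_1||{\bf c}_2\times\bW_0|$,
which is the triangle inequality for the sines of the angles between them.
Hence
\[
|\bW_0|^2\le C_M\Bigl[\frac1\delta\int_{\rm cell}|\br|^2d\xi
+\frac{\beta^2}{\delta^2}+({\rm osc}\,\bW)^2\Bigr].
\]
We multiply by $\delta^3$, sum over cells, and use the second inequality in
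Eq.~(\ref{sobolev}) with $\|\nabla\nabla\bW\|\le a^{-1}\|\nabla{\bf w}\|$. This
gives
\[
\|\bW\|^2\le C_M\Bigl[\frac{\delta^2D}{\alpha\Gamma}+\frac{\beta^2}{\delta^2}
+\delta^2\|\nabla{\bf w}\|^2\Bigr].
\]
Since $\|{\bf w}-\bW\|\le a\|\nabla{\bf w}\|$, Eq.~(\ref{gradient}) completes
the proof of Eq.~(\ref{III}).

Suppose now that the coupled system remains space filling. A first consequence
is that the classical limit survives reconnections. We bound the last term of
Eq.~(\ref{H}) by $C\|{\bf w}\|$ and insert Eq.~(\ref{III}), with
$\|\nabla\vn\|\le\|\nabla{\bf y}\|+C$. Young's inequality lets us absorb the
terms in $D$ and $\nabla{\bf y}$ on the left. Because
$a^8\le\delta\le C(\delta^2/\Gamma+\beta/\delta)$, Gronwall's inequality gives
\begin{equation}
H(t)\le C\Bigl[H(0)+\frac{\delta^2}{\Gamma}+\frac{\delta^2}{\nu}+\frac\beta\delta\Bigr],
\qquad0\le t\le T,
\label{IIIa}
\end{equation}
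where $C$ depends on $M$ and on the quantities listed in II. The last three
terms are small when $\beta\ll\delta\ll\min(\Gamma,\nu)^{1/2}$. For $\nu$ of
the order of $\Gamma$, this range contains the observed spacing
$\delta\sim{\rm Re}^{-3/4}$ at large ${\rm Re}$.

The second consequence concerns steady turbulence, and needs no smooth
comparison flow. Let $\epsilon$ now be the mean power supplied per unit mass,
and let $\eta=(\nu^3/\epsilon)^{1/4}$ and $u_\eta=(\nu\epsilon)^{1/4}$ be the
Kolmogorov length and velocity. By Eq.~(\ref{energy}), the long time average of
$\nu\|\nabla\vn\|^2+x_sD$ is at most $\epsilon$. The average of
Eq.~(\ref{III}) is therefore
\begin{equation}
\overline{\|\vn-\vs\|^2}\le C_M\,\sigma^2u_\eta^2,\qquad
\sigma^2=\Bigl(1+\frac{\nu}{x_s\alpha\Gamma}\Bigr)\frac{\delta^2}{\eta^2}
+\frac{\beta^2}{\nu^2}\frac{\eta^2}{\delta^2}.
\label{IIIb}
\end{equation}
The integral scale does not appear. Let ${\cal E}_n(k)$ and ${\cal E}_s(k)$ be
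the mean kinetic energies per unit mass of the two fluids in the octave
$[k,2k)$. The triangle inequality gives
$|{\cal E}_s^{1/2}-{\cal E}_n^{1/2}|\le C_M\sigma u_\eta$ for every $k$.
Wherever the normal fluid has the Kolmogorov spectrum,
${\cal E}_n=C_0(\epsilon/k)^{2/3}$, we obtain
\begin{equation}
\Bigl|\sqrt{{\cal E}_s(k)/{\cal E}_n(k)}-1\Bigr|
\le C_M\,C_0^{-1/2}\,\sigma\,(k\eta)^{1/3}.
\label{spectrum}
\end{equation}
The relative root mean square difference of the two vorticities in that octave
obeys the same bound, with another factor of two. If $\delta/\eta$ is of order
one, $\sigma$ depends only on temperature and on the logarithm in $\beta$. The
superfluid then has the $k^{-5/3}$ spectrum for all
$k\eta\ll\sigma^{-3}$, with the same Kolmogorov constant as the normal fluid.

In conclusion, we have followed polarization beyond its initial stage. In a
rotating eddy it saturates according to Eq.~(\ref{saturation}). In general
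flows, vorticity matching and the single fluid description follow from the
equations of the lines, with the errors given in Eqs.~(\ref{I}), (\ref{II}) and
(\ref{IIIa}). For a space filling tangle, Eq.~(\ref{spectrum}) establishes the
spectrum predicted in Ref.~\cite{BHS}. As in that work, the Kolmogorov spectrum
of the normal fluid is an input.

Two gaps remain on the theoretical side. Results I and II exclude
reconnections between classes and are useful only when $a\gg\delta$, so they
omit the decay of the tangle through encounters of neighbouring lines. Result
III permits this decay, but we have not proved that the flow regenerates enough
lines to keep the tangle space filling. That hypothesis is purely geometrical,
and can be tested on the vortex configurations produced by coupled
simulations\cite{KTY}. For experiments, Eq.~(\ref{IIIb}) relates the largest
possible slip to two measured quantities, the vortex spacing and the injected
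power.

\begin{thebibliography}{99}
\bibitem{sharp}
Take a steady prescribed ABC flow and the six arrays, with $\beta\lambda=1$ and
$\beta\to0$, so that $N=\alpha/\beta$. By note~\cite{array} the initial energy
is bounded and the initial slip is of order one. Multiply Eq.~(\ref{super}) by
a fixed solenoidal Fourier mode. The first two terms are bounded by the energy,
by note~\cite{commutator} and an integration by parts. The third is at most
$C(\Gamma\Lambda D)^{1/2}\le C(D/\beta)^{1/2}$. In time $t$ this mode of $\vs$
thus changes by at most $C[t+(t/\beta)^{1/2}]$. The slip persists for a time of
order $\beta$, and the left hand side of Eq.~(\ref{I}) is at least a constant
times $1/N$.
\end{thebibliography}

\end{document}
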